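\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Convex equipartitions: the spicy chicken theorem by counting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the spicy chicken theorem of Karasev, Hubard, and Aronov: if $n$ is a prime power, then a convex body in a $d$-dimensional model space of constant curvature can be cut into $n$ convex parts that agree in measure and in $d-1$ continuous functionals. The underlying Borsuk--Ulam-type theorem for configuration spaces is proved in full, from Sard's theorem and the fact that the fixed points of a self-map of a ball have total index one. No cell decomposition, homology computation, or obstruction theory is needed.
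\end{abstract}

\maketitle

\section{Introduction}

A cook has one convex piece of chicken and $n$ guests. The portions will be spiced and fried after cutting, and each guest will compare both the meat and the crust on their plate with everyone else's. Nandakumar and Ramana Rao \cite{NRR} asked whether a flat chicken can always be divided into convex portions so that nobody complains. B\'ar\'any, Blagojevi\'c, and Sz\H{u}cs \cite{BBS} settled the case of three guests. Karasev, Hubard, and Aronov \cite{KHA} and Blagojevi\'c and Ziegler \cite{BZ} treated all prime powers, in every dimension:

\begin{corollary}\label{chicken}
If $n$ is a prime power and $d\ge2$, then every convex body in $\R^d$ can be cut into $n$ convex bodies of the same volume and the same surface area.
\end{corollary}

This is a special case of the main theorem of \cite{KHA}, which is the result we reprove. Let $M$ be the $d$-dimensional hyperbolic space, Euclidean space, or round sphere, $d\ge1$. A subset of $M$ is \emph{convex} if it contains the shortest geodesic between any two of its points that are not antipodal. A \emph{convex body} is a compact convex set with nonempty interior. The parts of a \emph{partition} may overlap in sets of zero volume.

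\begin{theorem}[{\cite[Theorem~1.3]{KHA}}]\label{main}
Let $K\subseteq M$ be a convex body and $\mu$ an absolutely continuous finite measure on $M$. Let $\phi_1,\dots,\phi_{d-1}$ be real functions on the convex bodies contained in $K$, continuous in the Hausdorff metric. If $n=p^k$ with $p$ prime and $k\ge1$, then $K$ has a partition into convex bodies $K_1,\dots,K_n$ with
\[
  \mu(K_1)=\dots=\mu(K_n)=\frac{\mu(K)}{n}
\]
and
\[
  \phi_j(K_1)=\dots=\phi_j(K_n)\qquad\text{for } j=1,\dots,d-1.
\]
\end{theorem}

\begin{remark}
Our definition allows $K$ to be the whole sphere. The parts will be intersections of $K$ with closed half-spaces (hemispheres), so a reader who prefers a stricter notion of spherical convexity for $K$ gets it for the parts as well.
\end{remark}

\begin{remark}
For Corollary~\ref{chicken}, let $\mu$ be the volume restricted to $K$ and let every $\phi_j$ be the surface area. For the Gromov--Borsuk--Ulam theorem of \cite[Theorem~1.6]{KHA}, let $\phi_j$ be the $j$th coordinate of a continuous map $M\to\R^{d-1}$, evaluated at a continuously chosen center of the body.
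\end{remark}

The difficulty of Theorem~\ref{main} lies in a topological statement. Write $F_n(\R^{d+1})$ for the set of $n$-tuples of distinct points of $\R^{d+1}$, and put
\[
  V=\{x=(x_1,\dots,x_n)\in(\R^d)^n : x_1+\dots+x_n=0\}.
\]
In the notation of \cite{KHA}, $V=\alpha_n^{\oplus d}$. The symmetric group $\Sigma_n$ acts on tuples by $(\sigma x)_{\sigma(i)}=x_i$, and its action on $F_n(\R^{d+1})$ is free. Let $\pi\colon(\R^d)^n\to V$ be the equivariant projection that subtracts the mean from every entry.

\begin{theorem}[Fuks, Vassiliev, Karasev; see {\cite[Theorem~1.10]{KHA}}]\label{top}
If $n=p^k$ with $p$ prime and $k\ge1$, then every continuous $\Sigma_n$-equivariant map $f\colon F_n(\R^{d+1})\to V$ has a zero.
\end{theorem}

Our proof of Theorem~\ref{top} goes as follows. We write down a map $c\colon V\to F_n(\R^{d+1})$ that separates colliding points by lifting them to different heights, in the order of their labels. If $f$ had no zeros, we could rescale it so that $f\circ c$ takes its values on a large sphere in $V$. Every fixed point of $f\circ c$ would then be a widely spread tuple, which falls apart into several clusters. Shuffling the labels of the clusters gives further fixed points of the same index, and the number of shuffles is divisible by $p$. But the indices add up to $1$.

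Earlier proofs work with the topology of the configuration space itself. Following Fuks \cite{Fuks}, Vassiliev \cite{Vas}, and Karasev \cite{Kar}, the proof in \cite{KHA} decomposes its one-point compactification into cells and computes a homology group with twisted coefficients. The proof in \cite{BZ} builds a finite equivariant cell model and evaluates an obstruction cocycle. In the planar case, Akopyan, Avvakumov, and Karasev \cite{AAK} replace the obstruction theory by piecewise-linear transversality on the same model. There are also proofs for prime $n$ by equivariant cohomology \cite{BLZ,GK}, and a proof of the Euclidean case of Theorem~\ref{main} by obstruction theory on wreath products of configuration spaces \cite{BS}.

The arithmetic of our proof is old: numbers of shuffles are the boundary coefficients in \cite{Fuks,Vas,KHA,BZ}. The argument closest to ours is that of Avvakumov and Karasev \cite[Section~4]{AK} on envy-free division of a segment, which follows work of Segal-Halevi \cite{SH} and Meunier and Zerbib \cite{MZ}. They compute modulo $p$ the degree of a self-map of a simplex that commutes with order-preserving identifications of faces, by grouping points into ``pseudo-orbits'' of binomial size. What we add, and have not seen elsewhere, is the map $c$ and the resulting fixed point problem. The map $c$ takes the place of the cell model. It commutes with shuffles on open sets, so equality of indices comes from the chain rule and no orientations have to be compared.

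Section~\ref{sec:geom} deduces Theorem~\ref{main} from Theorem~\ref{top}, and Section~\ref{sec:top} proves Theorem~\ref{top}.

\section{Equipartitions via linear functions}\label{sec:geom}

We use the partitions of \cite[Section~3]{KHA}, which develop an idea of Gromov \cite{Gro}. The only change is that vanishing cells are handled by the familiar device of a damping factor, so that no map has to be extended.

Realize $M$ in $\R^{d+1}$ as the upper sheet of the standard hyperboloid, the hyperplane $x_{d+1}=1$, or the unit sphere. In all three cases, the shortest geodesic between points $x\ne-y$ consists of the points of $M$ that are positive multiples of points of the segment $[x,y]$. Also, a nonzero linear function vanishes only on a subset of $M$ of zero volume. Hence for $u=(u_1,\dots,u_n)\in F_n(\R^{d+1})$ the \emph{cells}
\[
  K_i(u)=\{x\in K : \langle u_i,x\rangle\ge\langle u_j,x\rangle\text{ for all }j\ne i\}
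\]
are compact, convex, and form a partition of $K$. Some may be empty. Relabeling the $u_i$ relabels the cells.

\begin{lemma}\label{cells}
The function $u\mapsto\mu(K_i(u))$ is continuous. If $\mu(K_i(u))>0$, then $K_i(u)$ is a convex body, and $K_i(u')\to K_i(u)$ in the Hausdorff metric as $u'\to u$.
\end{lemma}

\begin{proof}
As $u'\to u$, the indicator function of $K_i(u')$ converges to that of $K_i(u)$ outside the null set where $\langle u_i,x\rangle=\langle u_j,x\rangle$ for some $j\ne i$. Dominated convergence gives the first claim.

Suppose $\mu(K_i(u))>0$. Then $K_i(u)$ is a convex set of positive volume, so it has interior points. Moreover, the set $U\subseteq K_i(u)$ where all the defining inequalities are strict contains a point $y$. For any $x\in K_i(u)$ we have $x\ne-y$, and the geodesic from $x$ to $y$ lies in $U$, except perhaps for $x$. Thus $U$ is dense in $K_i(u)$.

Given $\epsilon>0$, choose a finite $\epsilon$-net of $K_i(u)$ inside $U$. This net lies in $K_i(u')$ for all $u'$ close to $u$. On the other hand, $\max_j\langle u_j-u_i,x\rangle$ is positive on the compact set of points $x\in K$ at distance at least $\epsilon$ from $K_i(u)$. It stays positive there when $u$ is replaced by a nearby $u'$, so $K_i(u')$ misses that set. The Hausdorff distance is therefore at most $\epsilon$.
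\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\mu(K)=0$, the condition on $\mu$ holds for every partition, and we replace $\mu$ by the volume restricted to $K$. So assume $\mu(K)>0$. Define $w_i(u)\in\R^d$ by
\[
  w_i(u)=\mu(K_i(u))\cdot\bigl(1,\ \arctan\phi_1(K_i(u)),\ \dots,\ \arctan\phi_{d-1}(K_i(u))\bigr)
\]
if $\mu(K_i(u))>0$, and by $w_i(u)=0$ otherwise. Lemma~\ref{cells} and the boundedness of $\arctan$ show that $w_i$ is continuous on all of $F_n(\R^{d+1})$.

The map $f=\pi(w_1,\dots,w_n)$ is equivariant, so by Theorem~\ref{top} there is a $u$ with $w_1(u)=\dots=w_n(u)$. The first coordinates show that every cell has measure $\mu(K)/n>0$; in particular, every cell is a convex body. The other coordinates then show that each $\phi_j$ takes the same value on all cells.
\end{proof}

\section{Borsuk--Ulam-type theorem via fixed points}\label{sec:top}

Give $V$ the $\Sigma_n$-invariant norm $\|x\|=\max_i|x_i|$. A fixed point $x$ of a smooth map $g\colon V\to V$ is \emph{nondegenerate} if $\det(I-Dg(x))\ne0$, and then its \emph{index} is $\ind(x)=\sgn\det(I-Dg(x))$. Besides the Weierstrass approximation theorem, we use two textbook facts.

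\begin{enumerate}
\item[(A)] \emph{If a smooth map $g\colon V\to V$ sends a closed ball $B$ centered at $0$ into its interior, and its fixed points in $B$ are nondegenerate, then there are finitely many of them and their indices add up to $1$.} Indeed, the sum is the Brouwer degree of $\id-g$ on $B$, and the homotopy $\id-tg$, $0\le t\le1$, has no zeros on $\partial B$; see \cite[Chapter~1]{Dei}.
\item[(B)] \emph{If $E$ is a finite-dimensional vector space and $\Phi\colon V\times E\to V$ is a smooth submersion, then $0$ is a regular value of $\Phi(\cdot,h)$ for almost every $h\in E$.} This is the parametric form of Sard's theorem; see \cite[Chapter~2, \S3]{GP}.
\end{enumerate}

\subsection{Lifting tuples to configurations}

Fix a smooth function $\rho\colon\R^d\to[0,\infty)$ with $\rho(0)>0$ and $\rho(v)=0$ for $|v|\ge1$. For $x\in V$ put
\begin{equation}\label{lift}
  c(x)=\bigl((x_1,t_1(x)),\dots,(x_n,t_n(x))\bigr),
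  \qquad t_i(x)=\sum_{j<i}\rho(x_i-x_j).
\end{equation}
If $x_i=x_l$ with $i<l$, then
\[
  t_l(x)-t_i(x)=\sum_{i\le j<l}\rho(x_i-x_j)\ge\rho(0)>0.
\]
So $c$ is a smooth map from $V$ to $F_n(\R^{d+1})$. It is not equivariant, but it commutes with enough permutations.

\begin{definition}
Given $x\in V$, join $i,j\in\{1,\dots,n\}$ by an edge if $|x_i-x_j|\le1$. The connected components of this graph are the \emph{clusters} of $x$. A \emph{shuffle} of $x$ is a permutation $\sigma\in\Sigma_n$ that is increasing on each cluster of $x$.
\end{definition}

\begin{lemma}\label{commute}
If $\sigma$ is a shuffle of $x$, then $c(\sigma y)=\sigma c(y)$ for all $y$ in a neighborhood of $x$.
\end{lemma}

\begin{proof}
For $y$ close to $x$ we still have $|y_i-y_j|>1$ whenever $i$ and $j$ lie in different clusters of $x$. Hence $\rho(y_i-y_j)\ne0$ only for $i,j$ in the same cluster of $x$, and for such pairs $\sigma(j)<\sigma(i)$ is equivalent to $j<i$. Therefore
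\[
  t_{\sigma(i)}(\sigma y)=\sum_{j:\,\sigma(j)<\sigma(i)}\rho(y_i-y_j)=\sum_{j<i}\rho(y_i-y_j)=t_i(y).\qedhere
\]
\end{proof}

\subsection{Shuffle classes}

The clusters of $\sigma x$ are the images under $\sigma$ of the clusters of $x$. So if $\sigma$ is a shuffle of $x$ and $\tau$ is a shuffle of $\sigma x$, then $\sigma^{-1}$ is a shuffle of $\sigma x$ and $\tau\sigma$ is a shuffle of $x$. It follows that the sets
\[
  [x]=\{\sigma x:\sigma\text{ is a shuffle of }x\}
\]
are the classes of an equivalence relation on $V$.

\begin{lemma}\label{count}
If $\|x\|>n-1$, then the size of $[x]$ is divisible by $p$.
\end{lemma}

\begin{proof}
If $x$ had a single cluster, all distances $|x_i-x_j|$ would be at most $n-1$. Since the $x_j$ have mean zero, this would give $\|x\|\le n-1$. So $x$ has clusters of sizes $n_1,\dots,n_r$ with $r\ge2$.

Distinct shuffles give distinct points $\sigma x$, because $c(\sigma x)=\sigma c(x)$ and the action on configurations is free. A shuffle is determined by the images of the clusters, so $[x]$ has $n!/(n_1!\cdots n_r!)$ elements. This is a multiple of $\binom{n}{n_1}$, which is divisible by $p$ because $n_1\binom{n}{n_1}=p^k\binom{n-1}{n_1-1}$ and $0<n_1<p^k$.
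\end{proof}

\subsection{A generic approximation}

\begin{lemma}\label{generic}
Let $f\colon F_n(\R^{d+1})\to V$ be continuous and equivariant, and let $Q\subset F_n(\R^{d+1})$ be compact and invariant. There is an equivariant polynomial map $h\colon(\R^{d+1})^n\to V$ such that $\|h-f\|<1$ on $Q$ and all fixed points of $h\circ c$ are nondegenerate.
\end{lemma}

\begin{proof}
Choose a polynomial map $q\colon(\R^{d+1})^n\to V$ with $\|q-f\|<1$ on $Q$. Its average $z\mapsto\frac1{n!}\sum_\sigma\sigma^{-1}q(\sigma z)$ is equivariant and satisfies the same estimate. Let $E$ be the space of equivariant polynomial maps $(\R^{d+1})^n\to V$ of degree at most $\max(n,\deg q)$. The maps $h\in E$ with $\|h-f\|<1$ on $Q$ thus form a nonempty open set.

For each $z\in F_n(\R^{d+1})$, the evaluation map $E\to V$, $h\mapsto h(z)$, is onto. Indeed, given $v\in V$, Lagrange interpolation at the distinct points $z_i$ gives a polynomial map $P\colon\R^{d+1}\to\R^d$ of degree less than $n$ with $P(z_i)=v_i$, and we take $h(y)=\pi(P(y_1),\dots,P(y_n))$. Hence $\Phi(x,h)=x-h(c(x))$ is a submersion. By (B), almost every $h$ in our open set has the required property.
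\end{proof}

\subsection{Counting the fixed points}

\begin{proof}[Proof of Theorem~\ref{top}]
Suppose that $f$ has no zeros. Replacing $f$ by $nf/\|f\|$, we may assume that $\|f\|=n$ everywhere. Put $B=\{x\in V:\|x\|\le n+1\}$, apply Lemma~\ref{generic} with $Q=\bigcup_\sigma\sigma c(B)$, and let $g=h\circ c$. Then
\begin{equation}\label{shell}
  n-1<\|g(x)\|<n+1\qquad\text{for all }x\in B.
\end{equation}
By the upper bound and (A), the indices of the fixed points of $g$ in $B$ add up to $1$.

Let $x\in B$ be a fixed point and $\sigma$ a shuffle of $x$. By Lemma~\ref{commute} and the equivariance of $h$, we have $g(\sigma y)=\sigma g(y)$ for all $y$ near $x$. So $\sigma x\in B$ is a fixed point too, and
\[
  Dg(\sigma x)=\sigma\,Dg(x)\,\sigma^{-1},
\]
which gives $\ind(\sigma x)=\ind(x)$. Thus the fixed points in $B$ split into classes $[x]$, with constant index on each class. By the lower bound in \eqref{shell} and Lemma~\ref{count}, the size of each class is divisible by $p$. Hence $p$ divides $1$, a contradiction.
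\end{proof}

\section*{Remarks and questions}

The proof uses only the values of $f$ on $Q$. It therefore shows that $f$ has a zero on $c(B)$, an explicit ball that does not depend on $f$ and whose dimension $d(n-1)$ equals the number of equations.

Theorem~\ref{top} is also the topological input for the generalized ham-sandwich theorem and the theorem on perfect partitions in \cite[Corollary~1.7 and Theorem~1.9]{KHA}, so Section~\ref{sec:top} simplifies those proofs as well.

The assumption $n=p^k$ enters only in the last sentence of the proof of Lemma~\ref{count}. For other $n\ge2$ the coefficients $\binom n1,\dots,\binom n{n-1}$ have no common prime factor, and Theorem~\ref{top} is false \cite{BZ}. Nevertheless, the planar case of Corollary~\ref{chicken} holds for every $n$ \cite{AAK}. Can the map \eqref{lift} shorten that proof too? We do not know whether Theorem~\ref{main} holds for all $n$ when $d\ge3$.

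\begin{thebibliography}{99}

\bibitem{AAK} A.~Akopyan, S.~Avvakumov, and R.~Karasev, \emph{Convex fair partitions into an arbitrary number of pieces}, arXiv:1804.03057.

\bibitem{AK} S.~Avvakumov and R.~Karasev, \emph{Envy-free division using mapping degree}, Mathematika \textbf{67} (2021), 36--53; arXiv:1907.11183.

\bibitem{BBS} I.~B\'ar\'any, P.~Blagojevi\'c, and A.~Sz\H{u}cs, \emph{Equipartitioning by a convex $3$-fan}, Adv. Math. \textbf{223} (2010), 579--593.

\bibitem{BLZ} P.~Blagojevi\'c, W.~L\"uck, and G.~Ziegler, \emph{Equivariant topology of configuration spaces}, J. Topol. \textbf{8} (2015), 414--456.

\bibitem{BS} P.~Blagojevi\'c and N.~Sadovek, \emph{Convex equipartitions inspired by the little cubes operad}, arXiv:2305.10711.

\bibitem{BZ} P.~Blagojevi\'c and G.~Ziegler, \emph{Convex equipartitions via equivariant obstruction theory}, Israel J. Math. \textbf{200} (2014), 49--77.

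\bibitem{Dei} K.~Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{Fuks} D.~B.~Fuks, \emph{Cohomologies of the braid group mod $2$}, Funct. Anal. Appl. \textbf{4} (1970), 143--151.

\bibitem{GK} S.~Ghosh and A.~Kumar, \emph{Revisiting the Nandakumar--Ramana Rao conjecture}, arXiv:2510.25186.

\bibitem{Gro} M.~Gromov, \emph{Isoperimetry of waists and concentration of maps}, Geom. Funct. Anal. \textbf{13} (2003), 178--215.

\bibitem{GP} V.~Guillemin and A.~Pollack, \emph{Differential Topology}, Prentice-Hall, 1974.

\bibitem{Kar} R.~Karasev, \emph{The genus and the category of configuration spaces}, Topology Appl. \textbf{156} (2009), 2406--2415.

\bibitem{KHA} R.~Karasev, A.~Hubard, and B.~Aronov, \emph{Convex equipartitions: the spicy chicken theorem}, Geom. Dedicata \textbf{170} (2014), 263--279; arXiv:1306.2741.

\bibitem{MZ} F.~Meunier and S.~Zerbib, \emph{Envy-free cake division without assuming the players prefer nonempty pieces}, arXiv:1804.00449.

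\bibitem{NRR} R.~Nandakumar and N.~Ramana Rao, \emph{`Fair' partitions of polygons: an introduction}, arXiv:0812.2241.

\bibitem{SH} E.~Segal-Halevi, \emph{Fairly dividing a cake after some parts were burnt in the oven}, Proceedings of AAMAS 2018.

\bibitem{Vas} V.~A.~Vassiliev, \emph{Braid group cohomologies and algorithm complexity}, Funct. Anal. Appl. \textbf{22} (1988), 182--190.

\end{thebibliography}

\end{document}
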